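\documentclass[a4paper, english]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand\lra{\longrightarrow}
\newcommand\SL{\mathrm{SL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\MU{\mathrm{MU}}
\newcommand\E{\mathrm{E}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\Fl{\mathrm{Fl}}

\title[Detection and localisation]{Detection and localisation for\\generalised Mumford--Morita--Miller classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
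\begin{abstract}
Randal-Williams studies Mumford--Morita--Miller classes in complex-oriented cohomology theories by means of a detection theorem for finite subgroups and a localisation theorem for their actions on surfaces. We give short direct proofs of both, and of his two theorems about tori.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Premise}

An oriented surface bundle $\pi : E \to B$ has characteristic classes
$$\kappa_i := \pi_!(c_1(T_\pi E)^{i+1}) \in \MU^{2i}(B), \qquad i \geq -1,$$
which lift the Mumford--Morita--Miller classes to complex cobordism. Randal-Williams \cite{RW} studies them, and their images in other complex-oriented theories, by restricting to finite subgroups of the mapping class group. His paper singles out no main theorem, but this method rests on two general ones. We give simpler proofs of both, at full strength and without using any result of \cite{RW}.

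The \emph{detection theorem} (Theorems \ref{thm:MCG} and \ref{thm:Detection}) describes $\E^*(B\Gamma) \otimes \bQ$ modulo nilpotents in terms of the abelian subgroups of $\Gamma$ of prime power order. The proof in \cite{RW} quotes Theorem A of Hopkins--Kuhn--Ravenel \cite{HKR}, which expresses the cohomology of a Borel construction as an end, and then uses a spectral sequence and a comparison of ends adapted from Quillen \cite[Lemma 15.4]{QuillenSpec}. We need none of these. One induction over cells (Lemma \ref{lem:Cells}) gives both halves of the theorem: on a flag manifold it shows that the kernel is nilpotent, and relative to a fixed set it produces classes whose transfers fill out the target.

The \emph{localisation theorem} (Theorem \ref{thm:Localisation}) computes $\pi_!$ for a finite group acting on a surface. In \cite{RW} free actions are treated separately, the others by a Mayer--Vietoris argument, and an ambiguity in degree 2 is resolved using the structure of $\MU^*(BC_n)$ and Quillen's transfer formula. We make the same subtraction of local terms as \cite{RW}, and observe that what is left is supported on the 2-cells, which are permuted freely. That finishes the proof in all cases.

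Sections \ref{sec:Elliptic} and \ref{sec:Morita} treat the two theorems of \cite{RW} about tori. The formula for the universal elliptic curve reduces to a table with four rows, and the non-nilpotence of Morita's class to the fact that 3 does not divide 2.

\vspace{1ex}
\noindent\textbf{Earlier work.} The theorems are Randal-Williams's, and the tools are classical. Lemma \ref{lem:Cells} is a relative form of an argument of Quillen \cite[Proposition 3.2]{QuillenSpec}. Flag manifolds are used in this way in \cite{QuillenSpec, HKR}, and the class $\varepsilon$ of Section \ref{sec:Variety} is one of the Burnside ring idempotents \cite{tomDieck} on which the proof in \cite{HKR} relies. Working upwards through the subgroups by transfer is the pattern of Artin's induction theorem. Finer rational calculations for infinite groups, with more machinery, are due to Adem \cite{Adem} for $K$-theory, to L\"uck \cite{Lueck} for equivariant theories with a Mackey structure, and to L\"uck--Patchkoria--Schwede \cite{LPS} for Morava $E$-theory. In ordinary cohomology Corollary \ref{cor:Kappa} is due to Kawazumi--Uemura \cite{KU}. The formula of Section \ref{sec:Elliptic} was found in \cite{RW} by experimenting in the Burnside ring, which suggested proving it there.

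\section{Recollections and conventions}

\subsection{Borel cohomology}

Let $\E$ be a ring spectrum and $\Gamma$ a discrete group. For a pair of $\Gamma$-spaces write $\E^*_\Gamma(Z,Z_0)$ for the cohomology of its Borel construction, and put
$$h^*(-) := \E^*(-) \otimes \bQ, \qquad h^*_\Gamma(-) := \E^*_\Gamma(-) \otimes \bQ.$$
The groups $h^*_\Gamma(Z,Z_0)$ are modules over $h^*(B\Gamma)$. A $\Gamma$-CW-complex is \emph{finite} if it has finitely many orbits of cells. An $\underline{E}\Gamma$ is a $\Gamma$-CW-complex with finite stabilisers in which every finite subgroup has contractible fixed set.

\begin{lem}\label{lem:Cells}
Let $Z$ be a finite $\Gamma$-CW-complex of dimension $d$, and $Z_0$ a $\Gamma$-subcomplex. Let $I \subset h^*(B\Gamma)$ be the ideal of classes which restrict to zero on the stabiliser of every point of $Z - Z_0$. Then $I^{d+1} \cdot h^*_\Gamma(Z,Z_0)=0$.
\end{lem}
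\begin{proof}
Let $Z^k$ be the union of $Z_0$ and the $k$-skeleton, with $Z^{-1}=Z_0$. The module $h^*_\Gamma(Z^k,Z^{k-1})$ is a finite sum of modules $h^{*-k}(B\Gamma_z)$ with $z \notin Z_0$, so $I$ annihilates it. Induction using the exact sequence
$$h^*_\Gamma(Z^k,Z^{k-1}) \lra h^*_\Gamma(Z^k,Z_0) \lra h^*_\Gamma(Z^{k-1},Z_0)$$
shows that $I^{k+1}$ annihilates $h^*_\Gamma(Z^k,Z_0)$.
\end{proof}

\subsection{Transfers}

For $\Delta \leq \Gamma$ of finite index, $\Ind_\Delta^\Gamma$ denotes the transfer along the covering $B\Delta \to B\Gamma$ \cite[Chapter 4]{AdamsLoop}. It satisfies the projection formula $\Ind_\Delta^\Gamma(1) \cdot a = \Ind_\Delta^\Gamma(a|_\Delta)$ and, for $F \leq \Gamma$, the double coset formula
\begin{equation}\label{eq:Mackey}
(\Ind_\Delta^\Gamma c)|_F = \sum_{F\gamma\Delta} \Ind_{F \cap \gamma\Delta\gamma^{-1}}^F\big(\gamma_*(c|_{\gamma^{-1}F\gamma \cap \Delta})\big),
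\end{equation}
where $\gamma_*$ is induced by conjugation.

\subsection{Complex orientations}

If $\E$ is complex oriented then it satisfies the splitting principle: pullback from the base of a complex vector bundle to its bundle of complete flags is injective. We write $c_1$ for the first Chern class in $\MU$-theory, and recall that $\MU^k(*)$ is zero for $k>0$ and is $\bZ$ for $k=0$.

\section{The variety of $\E^*(B\Gamma) \otimes \bQ$}\label{sec:Variety}

Let $\cA(\Gamma)$ have as objects the finite abelian subgroups of $\Gamma$ of prime power order, including the trivial one, and as morphisms the homomorphisms given by conjugation in $\Gamma$. Let $\E$ be complex oriented.

\begin{thm}[{\cite[Theorem 3.1]{RW}}]\label{thm:MCG}
If $\Gamma$ is $\SL(2,\bZ)$, or the mapping class group of a closed oriented surface of genus $g \geq 2$, then the restriction map
\begin{equation}\label{eq:Res}
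\E^*(B\Gamma) \otimes \bQ \lra \lim_{A \in \cA(\Gamma)} \E^*(BA) \otimes \bQ
\end{equation}
is onto, and its kernel is a nilpotent ideal.
\end{thm}

These groups are virtually torsion-free and have a finite $\underline{E}\Gamma$: see \cite[Theorem 6.9]{FM} and \cite{Mislin} for the mapping class group, while $\SL(2,\bZ)$ acts on a tree. So it is enough to prove the following.

\begin{thm}[{\cite[Theorem 3.2]{RW}}]\label{thm:Detection}
For every virtually torsion-free group $\Gamma$ with a finite $\underline{E}\Gamma$, the map \eqref{eq:Res} is onto and its kernel is a nilpotent ideal.
\end{thm}

Fix a finite model $X$ for $\underline{E}\Gamma$, of dimension $d$, and a torsion-free normal subgroup $\Gamma'$ of finite index. Finite subgroups of $\Gamma$ inject into $G := \Gamma/\Gamma'$. They fall into finitely many conjugacy classes, as each lies in the stabiliser of a cell of $X$.

\begin{lem}\label{lem:Extend}
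Let $A \in \cA(\Gamma)$, and let $a \in h^*(BA)$ be invariant under the normaliser $N_\Gamma(A)$ and zero on all proper subgroups of $A$. Then there is a $b \in h^*(B\Gamma)$ with $b|_A = a$, and with $b|_F=0$ whenever $|F| \leq |A|$ and $F$ is not conjugate to $A$.
\end{lem}
\begin{proof}
Say $A$ is a $p$-group, and put
$$\varepsilon := \prod_{[A:B]=p} \left(1 - \tfrac{1}{p}\Ind_B^A(1)\right) \in h^0(BA).$$
The projection formula gives $\varepsilon a = a$. The factor indexed by $B$ vanishes on $B$, which acts trivially on $A/B$, so $\varepsilon$ vanishes on every proper subgroup of $A$.

Let $\Delta := \Gamma' \rtimes A \leq \Gamma$, and regard $a$ and $\varepsilon$ as classes on $B\Delta$ using the retraction $\Delta \to A$. Finite subgroups of $\Delta$ inject into $A$. Hence they have order at most $|A|$, and $\varepsilon$ vanishes on those of smaller order. It also follows that the subcomplexes $X^F$, for $F \leq \Delta$ of order exactly $|A|$, are pairwise disjoint. Let $X_0$ be their union, and let $c_0 \in h^*_\Delta(X_0)$ be the class which equals $a$ on $\Delta \cdot X^A$ and zero on the rest of $X_0$.

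As a $\Delta$-CW-complex $X$ is finite, and $\varepsilon$ vanishes on the stabilisers of points outside $X_0$. By Lemma \ref{lem:Cells}, the connecting map $\delta : h^*_\Delta(X_0) \to h^{*+1}_\Delta(X,X_0)$ therefore satisfies
$$\delta(c_0) = \delta(\varepsilon^{d+1} c_0) = \varepsilon^{d+1}\delta(c_0)=0.$$
So $c_0$ extends to a class in $h^*_\Delta(X) = h^*(B\Delta)$. Let $c$ be $\varepsilon$ times such an extension. It still extends $c_0$, and each $X^F$ is nonempty, so
$$c|_A = a, \qquad c|_F = 0 \ \text{ for every finite $F \leq \Delta$ not $\Delta$-conjugate to $A$}.$$

Now apply \eqref{eq:Mackey} to $c$ and a subgroup $F \leq \Gamma$ with $|F| \leq |A|$. A double coset can contribute only if it has a representative $\gamma$ with $\gamma^{-1}F\gamma = A$. If $F$ is not conjugate to $A$ there are none. If $F=A$ there are $k \geq 1$ of them, and each contributes $\gamma_* a = a$. Take $b := \tfrac{1}{k}\Ind_\Delta^\Gamma(c)$.
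\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Detection}]
Let $A_1, \ldots, A_m$ represent the conjugacy classes in $\cA(\Gamma)$, with $|A_1| \leq \cdots \leq |A_m|$. If an element of the limit vanishes at $A_1, \ldots, A_{j-1}$, then its value at $A_j$ satisfies the hypotheses of Lemma \ref{lem:Extend}. Subtracting the image of the resulting $b$ makes it vanish at $A_1, \ldots, A_j$. After $m$ steps it is zero, so \eqref{eq:Res} is onto.

Let $K$ be the kernel. Its elements vanish on every finite abelian subgroup $H$. Indeed, the wedge of the classifying spaces of the Sylow subgroups of $H$ maps to $BH$ by a homology isomorphism (K\"unneth), and so by a stable equivalence.

Let $\Fl$ be the manifold of complete flags in the regular representation $\bC[G]$. Like any closed smooth $G$-manifold it is a finite $G$-CW-complex \cite{Illman}, so $Z := X \times \Fl$ is a finite $\Gamma$-CW-complex. A stabiliser in $Z$ is finite, so acts faithfully on $\bC[G]$; as it preserves a complete flag it is diagonalisable, and hence abelian. By Lemma \ref{lem:Cells} the ideal $K^{\dim Z+1}$ maps to zero in $h^*_\Gamma(Z) = h^*_\Gamma(\Fl)$. But $h^*(B\Gamma) \to h^*_\Gamma(\Fl)$ is injective by the splitting principle, so $K^{\dim Z+1}=0$.
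\end{proof}

\begin{rem}
Surjectivity did not use the complex orientation. We divided only by $p$ and by $k = [N_\Gamma(A) : N_\Delta(A)]$, which both divide $|G|$, so the theorem holds with $\bZ[1/|G|]$ in place of $\bQ$. Lemma \ref{lem:Cells} holds with nothing inverted, and for the pair $(X,\emptyset)$ it gives \cite[Theorem 3.4]{RW}: for any ring spectrum $\E$, the classes in $\E^*(B\Gamma)$ which vanish on all finite subgroups form a nilpotent ideal.
\end{rem}

\section{Finite group actions}

Let a finite group $G$ act smoothly and faithfully on a closed connected oriented surface $\Sigma$, preserving the orientation, and let $\pi : EG \times_G \Sigma \to BG$ be the associated bundle. Write $S \subset \Sigma$ for the finite set of points $p$ whose stabiliser $G_p$ is nontrivial. Sums over $S/G$ run over one chosen point in each orbit.

For any $p \in \Sigma$, the inclusion of its orbit has a pushforward
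$$j^p_! : \MU^{*-2}(BG_p) = \MU^{*-2}_G(G \cdot p) \lra \MU^*_G(\Sigma),$$
given by the Thom isomorphism on small discs and extension by zero. The class $j^p_!(q)$ restricts to $c_1(T_p\Sigma) \cdot q$ at $p$ and to zero on every other orbit. Functoriality of pushforwards gives $\pi_! j^p_! = \Ind_{G_p}^G$.

\begin{thm}[{\cite[Theorem 4.1]{RW}}]\label{thm:Localisation}
Let $y \in \MU^i_G(\Sigma)$ with $i \geq 2$. For each $p \in S$ there is a $q_p \in \MU^{i-2}(BG_p)$ with $y|_p = c_1(T_p\Sigma) \cdot q_p$. For any choice of these,
$$\pi_!(y) = C \cdot \Ind_{\{e\}}^G(1) + \sum_{[p] \in S/G} \Ind_{G_p}^G(q_p),$$
where
\begin{enumerate}[(i)]
\item $C=0$ if $i>2$,
\item $C$ is an integer if $i=2$, and is determined by restricting the equation to a point of $BG$.
\end{enumerate}
\end{thm}
\begin{proof}
The group $G_p$ acts freely on the unit circle of $T_p\Sigma$, with quotient $S^1$. So $q_p$ exists by the Gysin sequence
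$$\MU^{i-2}(BG_p) \xrightarrow{\ c_1(T_p\Sigma)\ } \MU^i(BG_p) \lra \MU^i(S^1)=0.$$
For any choice of the $q_p$, the class $z := y - \sum_{[p]} j^p_!(q_p)$ vanishes on $S$.

Triangulate the surface $\Sigma/G$ with $S/G$ among the vertices, and lift the triangulation along the branched covering $\Sigma \to \Sigma/G$. All cells outside $S$ are permuted freely. The 1-skeleton $\Sigma^1$ therefore has $\MU^i_G(\Sigma^1,S) = \MU^i(\Sigma^1/G, S/G)$, which is zero as $i>1$. Thus $z$ vanishes on $\Sigma^1$, and comes from
$$\MU^i_G(\Sigma,\Sigma^1) = \bigoplus_{\text{faces of } \Sigma/G} \MU^{i-2}(*).$$
If $i>2$ this group is zero. If $i=2$ it is generated by the Thom classes of the faces, so $z$ is an integral combination of classes $j^o_!(1)$ with $G_o$ trivial. Applying $\pi_!$ gives the formula in both cases. It determines $C$ because $\Ind_{\{e\}}^G(1)$ restricts to $|G| \neq 0$ on a point.
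\end{proof}

\begin{cor}[{\cite[Corollary 4.2]{RW}}]\label{cor:Kappa}
For $i \geq 1$ we have $\kappa_i = \sum_{[p]} \Ind_{G_p}^G(c_1(T_p\Sigma)^i)$, and
$$\kappa_0 = \frac{\chi(\Sigma)-|S|}{|G|} \cdot \Ind_{\{e\}}^G(1) + \sum_{[p] \in S/G} \Ind_{G_p}^G(1).$$
\end{cor}
\begin{proof}
Take $y = c_1(T\Sigma)^{i+1}$ and $q_p = c_1(T_p\Sigma)^i$. For $i=0$, restriction to a point gives $\chi(\Sigma) = C|G|+|S|$.
\end{proof}

\section{A genus 1 example}\label{sec:Elliptic}

Let $\pi$ be the bundle over $B\SL(2,\bZ)$ with fibre $T = \bR^2/\bZ^2$. By translation, its vertical tangent bundle is pulled back from the oriented plane bundle on $B\SL(2,\bZ)$ given by the standard representation. Let $x$ be the first Chern class of this plane bundle.

Mayer--Vietoris for $\SL(2,\bZ) = C_4 *_{C_2} C_6$ shows that $BC_4 \vee BC_3 \to B\SL(2,\bZ)$ is a homology isomorphism. The plane bundle therefore comes from a character $\SL(2,\bZ) \to C_{12} \subset S^1$. This is injective on $C_4$ and $C_3$, which act by rotations, so it too is a homology isomorphism. The Gysin sequence for $BC_{12} \to BS^1$ now gives
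$$\MU^*(B\SL(2,\bZ)) = \MU^*(BC_{12}) = \MU^*[[x]]/([12](x)),$$
where $[n](x) = nx - \binom{n}{2}[\bP^1]x^2 + \cdots$ is the $n$-series. For $k \mid 12$ define the power series
$$u_k := \frac{[12](x)}{[k](x)} = \frac{12}{k} - k\binom{12/k}{2}[\bP^1]x + \cdots.$$
Then $u_4-2$ and $3-u_6$ have constant term 1, so we may form
$$\rho := 1 - \frac{u_3}{u_4-2} + u_4 + \frac{u_2-2u_4}{3-u_6} \in \MU^*[[x]].$$
With $t := [\bP^1]x$, the series $u_2,u_3,u_4,u_6$ are $6-30t$, $4-18t$, $3-12t$, $2-6t$ modulo $x^2$. Hence
\begin{equation}\label{eq:Linear}
\rho \equiv 1-(4+30t)+(3-12t)-6t = -48t \pmod{x^2},
\end{equation}
and in particular $\rho/x$ is a power series.

\begin{thm}[{\cite[Theorem 5.1]{RW}}]
For this bundle $\kappa_i = x^{i+1}\kappa_{-1}$, and
$$\kappa_{-1} = \frac{\rho}{x} + 4[\bP^1]u_1.$$
\end{thm}

We use the Burnside ring $A(H)$ of a finite group $H$. An element is determined by its \emph{marks}, the ring homomorphisms counting the fixed points of each subgroup \cite[Chapter 1]{tomDieck}. The rule $[H/K] \mapsto \Ind_K^H(1)$ is a ring homomorphism $A(H) \to \MU^0(BH)$ compatible with restriction. Quillen \cite[Proposition 4.2]{QuillenCob} shows that $\Ind_{\{e\}}^{C_n}(1) = [n](x)/x$, where $x$ is the Chern class of the standard character. Pulling this back along $C_{12} \to C_{12/k}$ shows that $u_k$ is the image of $[C_{12}/C_k]$.

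\begin{proof}
The first claim is the projection formula, since $c_1(T_\pi) = \pi^*x$.

We next show that $\kappa_0 = \rho$, which may be checked on $H=C_4$ and $H=C_3$. By Corollary \ref{cor:Kappa}, $\kappa_0|_H$ comes from an element of $A(H)$ whose mark at each subgroup $C_n$ is $\chi(T^{C_n})$. This is 0 for $n=1$, and otherwise $\det(1-\gamma) = 2-\operatorname{tr}\gamma$ for a generator $\gamma$ of $C_n$. The mark of $[C_{12}/C_k]$ at $C_n$ is $12/k$ if $n \mid k$, and 0 if not. Substituting these marks for the $u_k$ gives the following table.
\begin{center}
\begin{tabular}{c|cccc|c|c}
\toprule
$n$ & $u_2$ & $u_3$ & $u_4$ & $u_6$ & $\rho$ & $\chi(T^{C_n})$\\
\midrule
1 & 6 & 4 & 3 & 2 & $1-4+3+0$ & 0\\
2 & 6 & 0 & 3 & 2 & $1-0+3+0$ & 4\\
3 & 0 & 4 & 0 & 2 & $1+2+0+0$ & 3\\
4 & 0 & 0 & 3 & 0 & $1-0+3-2$ & 2\\
\bottomrule
\end{tabular}
\end{center}
The last two columns agree. So $(u_4-2)(3-u_6)(\kappa_0-\rho)$, a polynomial in $\kappa_0$ and the $u_k$, restricts on $H$ to the image of an element of $A(H)$ with all marks zero. The first two factors are units, so $\kappa_0=\rho$.

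Thus $x$ annihilates $\kappa_{-1} - \rho/x$. If $xf = [12](x)g$ in $\MU^*[[x]]$, then $f = u_1g \equiv g(0)u_1$ modulo $[12](x)$. Hence $\kappa_{-1} = \rho/x + \lambda u_1$ for some $\lambda \in \MU^{-2}(*) = \bZ\{[\bP^1]\}$. On a point $\kappa_{-1}$ is the bordism class of $T$, which is zero as its Chern number is. By \eqref{eq:Linear} we get $0 = -48[\bP^1]+12\lambda$, so $\lambda = 4[\bP^1]$.
\end{proof}

\section{Morita's class is not nilpotent in $\MU$-theory}\label{sec:Morita}

For $g \geq 1$ let $J$ be the Borel construction of $\Sp(2g,\bZ)$ acting on $\bR^{2g}/\bZ^{2g}$. Let $V \to J$ be a complex line bundle whose ordinary Chern class is twice the symplectic class on each fibre, such as the one considered by Morita \cite{Morita}.

\begin{thm}[{\cite[Theorem 8.1]{RW}}]
The class $c_1(V)$ is not nilpotent in $\MU^*(J) \otimes \bQ$.
\end{thm}
\begin{proof}
Restrict to $C_3 \leq \SL(2,\bZ) \leq \Sp(2g,\bZ)$ acting on the first factor $T$ of $\bR^{2g}/\bZ^{2g}$, on which $V$ has degree $\pm 2$. Each fixed point gives a map $BC_3 \to J$. If $V$ were trivial along all of these, Theorem \ref{thm:Localisation} with $y=c_1(V)$ and $q_p=0$ would give $\pm 2 = 3C$ on restriction to a point. So $V$ is nontrivial along one of them.

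After an automorphism of $C_3$, the class $c_1(V)$ thus pulls back to $x \in \MU^*(BC_3) = \MU^*[[x]]/([3](x))$. The Todd genus $\MU^*(*) \to \bZ$ takes $[3](x)$ to $1-(1-x)^3$. For $\zeta$ a primitive cube root of unity, it therefore extends by $x \mapsto 1-\zeta$ to a ring homomorphism $\MU^*(BC_3) \to \bZ_3[\zeta]$. The target is a domain of characteristic zero, so no power of $x$ is torsion.
\end{proof}

\end{document}
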